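# Certified significances for neural-network searches for mass resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks such as BumpNet can scan tens of thousands of invariant-mass histograms for resonances, but their output carries no guarantee in the tail where discoveries are claimed. This paper converts the output of any such network into a significance that does. The certified significance is the Poisson likelihood-ratio distance from the observed histogram to the nearest histogram on which the network predicts no excess. Given only an upper bound on the network's background-only median, it exceeds $z$ with probability at most the Gaussian tail at $z$. This holds for every $z>0$, every number of bins and all expected counts, and follows from a new, sharp isoperimetric inequality for Poisson histograms. The method gives a global $p$-value without splitting the data. For a predictor of minimal spread, it is asymptotically as powerful as any valid test. All results are analytical.

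## 1 Introduction

Many final states at the Large Hadron Collider have never been searched for resonances, in part because each conventional search needs its own background model. BumpNet [1, 2], which extends the approach of Ref. [3], avoids this step. It is trained to predict, from bin counts alone, the likelihood-ratio significance $Z^{LR}$ that one would obtain if the background were known. Its main result is empirical: the error $\Delta Z$ of the prediction is unbiased and has a small spread.

A discovery, however, depends on the far tail. On about 40,000 background-only histograms, BumpNet returns $53\pm7$ candidates above $5\sigma$, roughly a hundred times the Gaussian expectation [2, 4]. Reisch and Golling [4] conclude that such a scan is best split into exploration and confirmation samples, at a cost of $0.3$–$0.5\sigma$ in reach. The other available tools leave the same gap:

- The Gross–Vitells correction [5] assumes an asymptotic null distribution.
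- Pseudo-experiments and conformal calibration [6] cannot resolve $p$-values below the inverse size of the calibration sample.
- Recent tests for unknown backgrounds [7, 8] use statistics of their own design and do not apply to a given network.

A recent review lists analytical shortcuts for machine-learned test statistics as an open problem [9].

This paper shows that control of the *median* of a network's output is enough to build a significance with a guaranteed Gaussian tail (Theorem 1). It also shows that the raw output of an unbiased predictor generally lacks this tail, and that the new construction loses no power at high luminosity (Theorem 2).

For Gaussian noise of known variance, Theorem 1 would be the classical isoperimetric inequality [10]. For Poisson counts the variances are the unknown background, so the distance must not depend on them. The closest Poisson results are:

- signed-root likelihood bounds for half-lines in one dimension [11];
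- transport inequalities whose constants depend on the intensity [12];
- intensity-free convex-distance inequalities [13, 14].

The last of these count only the removal of events, so they cannot compare a peak with its sidebands, and their tail is of order $e^{-z^2/4}$. To my knowledge, no intensity-free bound with the exact Gaussian tail was known for arbitrary sets.

The proof uses the localization lemma [15], which has been applied to other isoperimetric problems in Ref. [16], and the continuous Poisson law [17]. Bregman divergences appear as costs for log-concave measures in Ref. [18]. The following sections describe the construction and establish its performance.

## 2 Methodology

### 2.1 Architecture

A histogram is a vector $n\in\{0,1,2,\dots\}^d$. Under the background-only hypothesis it is a realization of $N$, whose entries are independent Poisson variables with unknown means $b_i>0$. Its law is written $P_b$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$, and $|\cdot|$ is the Euclidean norm.

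Let $f(n)$ be the network's output at one mass position, where $n$ contains the bins on which that output depends. The network is fixed before the data are examined and is otherwise arbitrary.

The construction adds one stage after the network. It uses the Poisson deviance

$$\operatorname{dev}(x,y)=2\Big[x\ln\frac xy-x+y\Big].$$

Assign to each count $k$ the cell $[k+1,k+2]$, and let $\delta(k,l)$ be the smallest value of $\operatorname{dev}(x,y)$ with $x$ in the cell of $k$ and $y$ in the cell of $l$. Explicitly,

$$\delta(k,l)=\begin{cases}\operatorname{dev}(k+1,\,l+2),&k>l,\\ 0,&k=l,\\ \operatorname{dev}(k+2,\,l+1),&k<l.\end{cases}$$

This is the deviance with a continuity correction of one count. For histograms $n,m$ and a set of histograms $A$, put

$$D(n,m)=\Big[\sum_i\delta(n_i,m_i)\Big]^{1/2},\qquad D(n,A)=\min_{m\in A}D(n,m).$$

Given a threshold $\tau$, the **certified significance** is

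$$Z(n)=D\big(n,\{m:f(m)\le\tau\}\big).\tag{1}$$

It has the form of a profile likelihood ratio in which the background model is the set of histograms where the network sees nothing.

Every lower bound on $Z$ inherits the guarantee proved below. There are two ways to obtain one.

**Unconstrained networks.** The statement $Z(n)\ge z$ says that $f>\tau$ on a finite deviance ball around $n$. This is the type of question answered by neural-network verification [19]. It is expensive in the worst case, but is needed only for flagged candidates. A local optimizer gives only an upper bound on $Z$, so it can dismiss a candidate but cannot certify one.

**Lipschitz networks.** Feed the network the inputs $\psi(n)_i=2\sqrt{n_i+2}$, and constrain it to be 1-Lipschitz in them, as is done for adversarial robustness [20]. One forward pass then gives the lower bound

$$Z_1(n)=\frac{T}{\sqrt{1+T/c}},\qquad T=\big(f(n)-\tau-\kappa\big)_+,\tag{2}$$

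where

$$\kappa=\Big[\sum_i\frac1{n_i+1}\Big]^{1/2},\qquad c=6\sqrt{1+\min_i n_i}.$$

The inequality $Z\ge Z_1$ is Proposition 2 below.

### 2.2 Calibration

The only requirement is that $\tau$ bounds the median of the output under the true background:

$$P_b\big(f(N)\le\tau\big)\ge\tfrac12.\tag{3}$$

For a median-unbiased network, $\tau=0$ suffices. For an arbitrary network and an arbitrary class of backgrounds, one can take the supremum of the medians over the class. Because (3) concerns the centre of the distribution, a modest number of pseudo-experiments establishes it.

**Proposition 1.** *Suppose $P_b$ is within total variation distance $\epsilon'\ge0$ of $P_{b'}$ for some $b'$ in a finite library of backgrounds. Let $\epsilon>0$, with $\epsilon+\epsilon'\le\frac12$. For each library member, generate $k$ pseudo-experiments and record the $\lceil k(\frac12+\epsilon+\epsilon')\rceil$-th smallest output. Let $\tau$ be the largest recorded value. Then (3) fails with probability at most $e^{-2k\epsilon^2}$.*

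*Proof.* Let $t$ be the smallest number with $P_{b'}(f\le t)\ge\frac12+\epsilon'$. If $\tau\ge t$, then (3) holds. If $\tau<t$, then at least $k(\frac12+\epsilon+\epsilon')$ of the outputs generated under $b'$ lie below $t$. Each does so with probability at most $\frac12+\epsilon'$, and Hoeffding's inequality gives the bound. ∎

## 3 Performance

### 3.1 Background-Only Histograms

**Theorem 1.** *For every $d$, every $b\in(0,\infty)^d$ and every set $A$ with $P_b(A)\ge\frac12$,*

$$P_b\big(D(N,A)\ge z\big)\le\bar\Phi(z)\qquad\text{for all }z>0.$$

*In particular, (3) implies $P_b(Z\ge z)\le\bar\Phi(z)$ for every network.*

The tail $\bar\Phi(z)$ cannot be lowered. It is the limit for $d=1$ and $b\to\infty$ when $A$ consists of the counts up to the median.

The continuity correction cannot be dropped either. Suppose an additive cost charged at least $\epsilon>0$ for every move from above a fixed level to at or below it. Take all $b_i=1$, and let $A$ be the set where the number of bins above that level is at most its median. As $d\to\infty$, this number exceeds its median by $z^2/\epsilon$ or more with probability tending to $\frac12$. The bound would therefore fail.

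The proof of Theorem 1 makes the counts continuous, reduces the problem to a line segment, and compares with a Gaussian on that segment.

#### 3.1.1 Continuous counts

**Lemma 1.** *For each $b>0$ there is a random variable $Y\ge1$ such that $\lfloor Y\rfloor-1$ is Poisson with mean $b$. Its density $p_b$ is continuous and positive on $[1,\infty)$, and $p_b(y)\,e^{y\ln y}$ is log-concave.*

*Proof.* Let $(S_x)_{x\ge0}$ be the gamma process, so that $S_x$ has density $t^{x-1}e^{-t}/\Gamma(x)$. Let $X$ be the time at which it passes $b$. Then $P(X\le x)=P(S_x>b)$, which is smooth in $x>0$. At an integer $x=k$ it equals the Poisson probability of at most $k-1$ events. Hence $\lfloor X\rfloor$ is Poisson with mean $b$.

By independence of increments,

$$P(x<X\le x+h)=\int_0^b\frac{t^{x-1}e^{-t}}{\Gamma(x)}\,P(S_h>b-t)\,dt .$$

As $h\to0$, the ratio $P(S_h>u)/h$ tends to $E_1(u)=\int_u^\infty e^{-s}\,ds/s$. For $h\le1$ it is at most $2(E_1(u)+1)$. By dominated convergence, $X$ has density

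$$\frac1{\Gamma(x)}\int_0^bt^{x-1}e^{-t}E_1(b-t)\,dt .$$

Insert $e^{-t}E_1(b-t)=e^{-b}\int_0^\infty e^{-(b-t)s}\,ds/(1+s)$ and expand $e^{ts}$ in powers of $t$. All terms are positive, and the density becomes

$$\frac{e^{-b}\,b^x}{\Gamma(x+1)}\Big[c_0+\sum_{k\ge1}c_k\frac{x}{x+k}\Big],\qquad c_k=\int_0^\infty\frac{e^{-bs}(bs)^k}{k!}\,\frac{ds}{1+s}.$$

Since $0<c_k\le1/k$ for $k\ge1$, the bracket is continuous, positive and concave on $[0,\infty)$. It is therefore log-concave.

Put $Y=X+1$. It remains to note that

$$\big(y\ln y-\ln\Gamma(y)\big)''=\frac1y-\sum_{k\ge0}\frac1{(y+k)^2}<0.\qquad∎$$

#### 3.1.2 The inequality on a segment

**Lemma 2.** *Let $V$ be smooth on an interval, with $V(y)=V'(y)=0$ at some point $y$. Suppose $v=1/V''$ is positive and concave. Then the signed root $r(t)=\operatorname{sign}(t-y)\sqrt{2V(t)}$ is smooth, $r'>0$, and $\ln r'$ is convex.*

*Proof.* Taylor's formula writes $V$ as $(t-y)^2$ times a smooth positive function. Thus $r$ is smooth and $r'(y)>0$. For $t\ne y$ we have $r'=V'/r>0$.

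Fix $t\ne y$, and put

$$\eta=V'(t),\qquad q=\frac{v\eta^2}{V},\qquad \zeta=v'\eta,$$

with all functions evaluated at $t$. Differentiate $\ln r'=\ln|V'|-\frac12\ln(2V)$ twice and use $V'''=-v'/v^2$. This gives

$$2v^2\eta^2\,(\ln r')''=q^2-q-2-2\zeta .\tag{4}$$

Now use $V'$ as the coordinate on the interval, and write $\tilde v$ for $v$ in this coordinate. Since $dt/dV'=v$, the derivative of $\ln\tilde v$ is $v'$, which is non-increasing. So $\ln\tilde v$ is concave and lies below its tangent at $\eta$:

$$\tilde v(s\eta)\le v\,e^{-(1-s)\zeta}\qquad(0\le s\le1).$$

Therefore

$$V=\eta^2\int_0^1s\,\tilde v(s\eta)\,ds\le v\eta^2I(\zeta),\qquad I(\zeta)=\frac{e^{-\zeta}-1+\zeta}{\zeta^2}>0,$$

where $I(0)=\frac12$.

The function $\zeta^2/2-(1+\zeta/3)(e^{-\zeta}-1+\zeta)$ vanishes at $0$ together with its first derivative. Its second derivative is $[1-(1+\zeta)e^{-\zeta}]/3\ge0$. Hence $(1+\zeta/3)I(\zeta)\le\frac12$ for all real $\zeta$, and

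$$q\ge1/I(\zeta)\ge2+\tfrac23\zeta .$$

Thus $2\zeta\le3q-6$, and the right side of (4) is at least $(q-2)^2\ge0$. Continuity covers $t=y$. ∎

**Lemma 3.** *Let $U$ be smooth on a compact interval, with $1/U''$ positive and concave, and put*

$$V_y(t)=U(t)-U(y)-U'(y)(t-y).$$

*Let $\nu$ be a probability measure on the interval with density $he^{-U}$, where $h$ is log-concave. Let $A',B'$ be finite unions of closed intervals such that $2V_y(t)\ge z^2$ for all $y\in A'$ and $t\in B'$, where $z>0$. Write $\gamma=\bar\Phi(z)$. If $\nu(A')\ge\alpha$ with $0<\alpha\le\frac12$, then*

$$\nu(B')\le1-2\alpha+2\alpha\gamma .$$

*Proof.* The first step bounds the mass of a single gap. Take $y\in A'$ and $x\in B'$ with $y<x$, and let $r$ be the signed root of $V_y$. Under $\nu$, the variable $r(t)$ has a density $\varphi w$, where

$$w(r(t))\ \propto\ h(t)\,e^{-U'(y)t}/r'(t)$$

and $w=0$ outside the range of $r$. By Lemma 2 the right side is log-concave in $t$. Since $r$ is increasing, every superlevel set of $w$ is an interval.

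On $(0,z)$, therefore, $w$ is at least the smaller of its suprema on $(-\infty,0)$ and on $(z,\infty)$. The first supremum is at least $2\nu(t\le y)$. Because $r(x)\ge z$, the second is at least $\nu(t\ge x)/\gamma$. The interval $(0,z)$ has Gaussian mass $\frac12-\gamma$, and its preimage lies in $(y,x)$. Hence

$$\nu\big((y,x)\big)\ge(1-2\gamma)\min\Big\{\nu(t\le y),\ \frac{\nu(t\ge x)}{2\gamma}\Big\}.\tag{5}$$

The mirror image of (5) holds when $x<y$.

The second step combines the gaps. Let $C$ be a connected component of the complement of $A'$ that meets $B'$, and let $K$ be the smallest interval containing $B'\cap C$. Let $\lambda_-$ and $\lambda_+$ be the masses to the left and right of $C$, and put $\omega=\alpha/(1-\alpha)\le1$. Since $\nu(C)\le1-\alpha$,

$$\lambda_-+\lambda_+\ge\alpha\ge\omega\,\nu(C).$$

Suppose first that $\nu(K)\ge2\gamma\,\nu(C)$. Apply (5) to the part of $C\setminus K$ on each side of $K$. A side with $\lambda_\pm=0$ needs no argument, and on any other side $C$ ends at a point of $A'$. This gives

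$$\nu(C)-\nu(K)\ge(1-2\gamma)\big[\min\{\lambda_-,\nu(C)\}+\min\{\lambda_+,\nu(C)\}\big]\ge(1-2\gamma)\,\omega\,\nu(C).$$

If instead $\nu(K)<2\gamma\,\nu(C)$, the same final bound holds because $\omega\le1$. Summing over the components,

$$\nu(B')\le(1-\alpha)\big[1-(1-2\gamma)\omega\big]=1-2\alpha+2\alpha\gamma .\qquad∎$$

#### 3.1.3 Proof of Theorem 1

The localization lemma [15] states the following. If $g_1,g_2$ are lower semicontinuous integrable functions on $\mathbb R^d$ with positive integrals, then there are points $x^0,x^1$ and an affine function $\ell\ge0$ on $[0,1]$ such that

$$\int_0^1\ell(t)^{d-1}g_j\big((1-t)x^0+tx^1\big)\,dt>0,\qquad j=1,2.$$

Let $B=\{n:D(n,A)\ge z\}$ and $\gamma=\bar\Phi(z)$. Suppose that $P_b(B)>\gamma$. Choose $0<\alpha<\frac12$ so close to $\frac12$ that

$$P_b(B)>\gamma':=1-2\alpha+2\alpha\gamma .$$

On $\Omega=[1,\infty)^d$, let $p(x)=\prod_ip_{b_i}(x_i)$, with $p_{b_i}$ from Lemma 1. Let $\tilde A$ and $\tilde B$ be the unions of the open cubes $\prod_i(n_i+1,n_i+2)$ over $n\in A$ and $n\in B$. Their masses under $p$ are $P_b(A)$ and $P_b(B)$. Define

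$$g_1=p\,(1_{\tilde A}-\alpha),\qquad g_2=p\,(1_{\tilde B}-\gamma')$$

on $\Omega$, and set both to zero elsewhere. These functions are lower semicontinuous because $\tilde A,\tilde B$ are open and $\Omega$ is closed. Both have positive integrals.

Localization gives a segment $x(t)=x^0+tu$. Here $u\ne0$, since $\tilde A$ and $\tilde B$ are disjoint. Restrict the segment to $\Omega$, and let $\nu$ be the probability measure proportional to $\ell(t)^{d-1}p(x(t))\,dt$. Let $A'$ and $B'$ be the closures of the sets of $t$ for which $x(t)$ lies in $\tilde A$ and $\tilde B$. The segment meets finitely many cubes, so these are finite unions of closed intervals. By construction,

$$\nu(A')>\alpha,\qquad\nu(B')>\gamma' .$$

Put $U(t)=\sum_ix_i(t)\ln x_i(t)$. By Lemma 1, the density of $\nu$ is $e^{-U}$ times a log-concave function. By the Cauchy–Schwarz inequality,

$$\frac1{U''(t)}=\Big[\sum_i\frac{u_i^2}{x_i(t)}\Big]^{-1}=\min\Big\{\sum_ia_i^2\,x_i(t):\ \sum_ia_iu_i=1\Big\}.$$

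This is a minimum of affine functions of $t$, so it is concave. Finally, for $y\in A'$ and $t\in B'$, the definition of $\delta$ gives

$$2V_y(t)=\sum_i\operatorname{dev}\big(x_i(t),x_i(y)\big)\ge z^2 .$$

Lemma 3 now yields $\nu(B')\le\gamma'$, a contradiction. ∎

### 3.2 Injected Signals

A certified significance is useful only if it stays large when a signal is present. The first result bounds the loss at finite counts.

**Proposition 2.** *With $\kappa$ and $c$ as in (2), any two histograms satisfy*

$$D(n,m)\ge\frac{H}{\sqrt{1+H/c}},\qquad H=\big(|\psi(n)-\psi(m)|-\kappa\big)_+ .\tag{6}$$

*Consequently $Z\ge Z_1$ whenever $f$ is 1-Lipschitz in $\psi$.*

*Proof.* Let $(x_i,y_i)$ be points of the two cells that attain $\delta(n_i,m_i)$. Write $y_i=x_i(1+\epsilon_i)^2$ and $h_i=2\sqrt{x_i}\,|\epsilon_i|$. Then

$$\delta(n_i,m_i)=2x_i\big[\epsilon_i^2+2\big(\epsilon_i-\ln(1+\epsilon_i)\big)\big].$$

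Comparing derivatives shows that $\epsilon-\ln(1+\epsilon)$ is at least $\epsilon^2/2$ for $-1<\epsilon\le0$, and at least $3\epsilon^2/(6+4\epsilon)$ for $\epsilon>0$. In both cases

$$\delta(n_i,m_i)\ge\frac{h_i^2}{1+|\epsilon_i|/3}\ge\frac{h_i^2}{1+|h|/c},$$

where the last step uses $x_i\ge n_i+1$. Summing gives $D\ge|h|/\sqrt{1+|h|/c}$, which increases with $|h|$.

From the explicit form of $\delta$, we have $|\psi(n)_i-\psi(m)_i|\le h_i+(n_i+1)^{-1/2}$. Hence $|h|\ge H$, which proves (6). If $f$ is 1-Lipschitz and $f(m)\le\tau$, then $|\psi(n)-\psi(m)|\ge f(n)-\tau$, so $H\ge T$. ∎

For example, consider a 25-bin input. By (2), an output $f-\tau$ of $7.92$, $7.29$ or $7.10$ certifies $7\sigma$ when every bin holds at least $10^2$, $10^3$ or $10^4$ events, respectively. Formula (2) is also stable under miscalibration: underestimating $\tau$ by $\epsilon$ overstates $Z_1$ by at most $\epsilon$.

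The second result identifies the power as the luminosity $L$ grows, with $d$ fixed. Let the background be $L\beta(\theta)$, with $\theta$ in a compact set $\Theta$. Assume that $\beta$ is positive, injective and twice continuously differentiable near $\Theta$, with a Jacobian of full rank. Let $s$ be the signal template, such as a Gaussian one bin wide. With componentwise operations, define

$$\xi_\theta(n)=\frac{n-L\beta}{\sqrt{L\beta}},\qquad e=\frac{s/\sqrt\beta}{|s/\sqrt\beta|},\qquad \mathcal T=\operatorname{span}\Big\{\frac{\partial_k\beta}{\sqrt\beta}\Big\}.$$

Let $e_\perp$ be the component of $e$ orthogonal to $\mathcal T$, and assume $\rho=|e_\perp|>0$ on $\Theta$.

A signal of strength $\mu\ge0$ adds $\mu\sqrt{L\beta}\,e$ to the means. Then $\xi_\theta(N)$ converges in law to $G+\mu e$, with $G$ a standard Gaussian vector. The signed known-background significance is $Z^{LR}=\langle e,\xi_\theta\rangle+o_P(1)$ [21].

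Call a sequence of predictors $f_L$ *regular* if

$$f_L(n)=\langle a(\theta),\xi_\theta(n)\rangle+o(1)$$

uniformly over $\theta\in\Theta$ and bounded $\xi_\theta(n)$, where $a$ is continuous, $a\perp\mathcal T$ and $\langle a,e\rangle=1$. The last two conditions say that $\Delta Z=f_L-Z^{LR}$ is asymptotically centred for all nearby backgrounds and all signal strengths. This is the property reported for BumpNet, here taken at a fixed mass position.

**Theorem 2.** *Let $f_L$ be regular, and let $\tau_L$ be the supremum over $\Theta$ of its smallest background-only median. Then $Z$ satisfies the bound of Theorem 1 for every $L$ and every $\theta$. Moreover, with $\sigma^2=|a|^2-1$, the following hold as $L\to\infty$ for each $z>0$.*

1. *$\Delta Z$ converges in law to $\mathcal N(0,\sigma^2)$, and $\sigma^2\ge\rho^{-2}-1$. Without signal,*
$$P(f_L\ge z)\to\bar\Phi\big(z/\sqrt{1+\sigma^2}\big).$$
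2. *$Z=(f_L)_+/\sqrt{1+\sigma^2}+o_P(1)$, so*
$$P(Z\ge z)\to\bar\Phi\big(z-\mu/\sqrt{1+\sigma^2}\big).$$
3. *At an interior $\theta$, no sequence of tests with size at most $\bar\Phi(z)$ throughout $\Theta$ has limiting power above $\bar\Phi(z-\rho\mu)$. There is a regular predictor with $\sigma^2=\rho^{-2}-1$, and its $Z$ attains this bound for all $\theta$, $\mu$ and $z$.*

*Proof.* The threshold $\tau_L$ satisfies (3) throughout $\Theta$, which gives validity.

(1) Since $\langle a-e,e\rangle=0$, the limit of $\Delta Z$ is $\langle a-e,G\rangle$. Its variance is $|a|^2-1$. Also $1=\langle a,e_\perp\rangle\le|a|\rho$. Without signal, $f_L$ converges to $\langle a,G\rangle$, whose variance is $1+\sigma^2$.

(2) Along any convergent sequence $\theta_L$, the background-only law of $f_L$ tends to a centred, non-degenerate Gaussian. Compactness then gives $\tau_L\to0$.

For bounded $\xi_\theta(n)$ and $\xi_\theta(m)$, Taylor expansion gives, uniformly,

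$$D(n,m)=|\xi_\theta(n)-\xi_\theta(m)|+o(1).$$

By (6), $D(n,m)$ is large when $\xi_\theta(n)$ is bounded and $\xi_\theta(m)$ is large. So only a bounded region of $\xi_\theta(m)$ matters in (1). For any $\epsilon>0$ and large $L$, within that region the set $\{f_L\le\tau_L\}$ lies between the half-spaces $\langle a,\xi\rangle\le-\epsilon$ and $\langle a,\xi\rangle\le\epsilon$. The lattice spacing in $\xi$ tends to zero. Hence $Z=\langle a,\xi_\theta\rangle_+/|a|+o(1)$ uniformly for bounded $\xi_\theta(n)$. Tightness of $\xi_\theta(N)$ completes the argument.

(3) This is the standard efficiency bound. Choose $h$ such that $\sum_kh_k\,\partial_k\beta/\sqrt\beta=\mu(e-e_\perp)$. Compare the signal hypothesis with the background $L\beta(\theta+h/\sqrt L)$. In the coordinates $\xi_\theta$, the two means differ by $\mu e_\perp+o(1)$. The log-likelihood ratio therefore converges under the two hypotheses to $\mathcal N(\pm\mu^2\rho^2/2,\ \mu^2\rho^2)$. The Neyman–Pearson lemma gives the bound.

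For attainment, put $a^*=e_\perp/\rho^2$. Let $\hat\theta$ minimize $|n-L\beta(\theta)|$ over $\Theta$, and set

$$f_L(n)=\langle a^*(\hat\theta),\xi_{\hat\theta}(n)\rangle .$$

The map $\beta$ is bi-Lipschitz on $\Theta$, so bounded $\xi_\theta(n)$ implies $\hat\theta-\theta=O(L^{-1/2})$ uniformly. Then $\xi_{\hat\theta}-\xi_\theta$ is a bounded vector of $\mathcal T$ plus $o(1)$. Thus $f_L$ is regular with $a=a^*$ and $|a|=1/\rho$. ∎

Part 1 shows that a regular predictor produces excess false positives whenever the background can partly mimic the signal ($\rho<1$), however well it is trained. A spread of $0.75$, for instance, turns a nominal $5\sigma$ into $4\sigma$ and raises the false-positive rate by a factor of about 110.

Part 2 shows that (1) removes exactly this inflation without being told $\sigma$. The correction adapts to the mass position, including the first bins of a histogram, where BumpNet's spread is larger [1]. The conclusion also covers any strictly increasing transformation of a regular predictor, since transforming $f$ and $\tau$ together leaves (1) unchanged.

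At the level of functions, the Lipschitz constraint costs no asymptotic power. The Euclidean distance from $\psi(n)$ to $\psi(\{f_L\le\tau_L\})$ is 1-Lipschitz and satisfies (3) with threshold zero. By the argument for part 2, its $Z_1$ has the same limit as $Z$.

### 3.3 Full Scans and the Look Elsewhere Effect

Consider $M$ looks, each a mass position in some histogram. Each histogram has independent Poisson bins, but different histograms may share events in any way.

**Corollary.** *If (3) holds at every look, the expected number of looks with $Z_j\ge z$ is at most $M\bar\Phi(z)$. Hence*

$$p_{\rm global}=\min\big\{1,\ M\,\bar\Phi(\max_jZ_j)\big\}$$

*is a valid global $p$-value for $M\ge2$. If the thresholds come from Proposition 1, the probability of a false claim increases by at most $Me^{-2k\epsilon^2}$.*

*Proof.* Sum Theorem 1 over the looks, and apply the union bound to Proposition 1. ∎

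The 39,768 histograms of Ref. [1], allowed 100 bins each, give $M<4\times10^6$. Under (3), fewer than $1.2$ certified $5\sigma$ candidates are then expected from background. This count refers to $Z$, which by Theorem 2 is typically smaller than the raw output behind the published $53\pm7$.

Taking $k=10^4$ and $\epsilon=0.045$ keeps the calibration error below $2\times10^{-11}$ for the whole scan. For a Gaussian output and $\epsilon'=0$, this raises the threshold by about $0.11$ standard deviations above the median. The resulting guarantee covers every significance level. By comparison, direct calibration needs about $3.5\times10^6$ pseudo-experiments per background hypothesis just to resolve a global $5\sigma$.

The corollary supplies the corrected single-stage scan that Ref. [4] regards as unavailable for a network with an unknown tail. Two-stage procedures are themselves tests, so at each look they obey the bound in Theorem 2(3), which the present method can attain. In the Gaussian model of Ref. [4], avoiding the split recovers $0.3$–$0.5\sigma$ of reach. At finite counts, this gain must be weighed against the calibration margin and the loss bounded in Proposition 2.

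## 4 Conclusion

The empirical unbiasedness of BumpNet can be turned into a finite-sample guarantee. Once a network's background-only median is bounded, the deviance distance to its decision boundary has at most a Gaussian tail, whatever the architecture, background shape or event count. This gives local and global $p$-values from the full dataset, and it is asymptotically optimal for a regular predictor of minimal spread.

Three limitations remain. First, a background feature that shifts the median beyond $\tau$ violates (3), so the calibration class must cover the true background. Second, the method is conservative in sparsely populated bins, and its optimality is asymptotic. Third, no trained network has been evaluated here. The cost of verifying the existing BumpNet, and the accuracy that a Lipschitz version can reach in training, remain to be measured.
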